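\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}

\title{An elementary proof of the Gaussian diffusion limit\\ for weakly correlated loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under strong recombination, linkage disequilibrium in the two-locus Moran model decays almost deterministically. Jenkins, Fearnhead and Song showed that the fluctuations about this decay converge to a Gaussian diffusion, by combining a long calculation of moments with a central limit theorem for multiscale Markov chains. We give a short pathwise proof in which the only limit theorem used is Donsker's, for a Poisson process. Up to a negligible error, the allele frequencies and the disequilibria are the population average of one fixed function of the haplotype. This observation supplies the drift and the covariance, and reduces the theorem to a linear equation with an explicit solution. We also deduce that the Gaussian and the standard sampling distributions share their first two terms in inverse powers of the recombination parameter.
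\end{abstract}

\section{Introduction}
\label{sec:intro}
Recombination makes population genetic models hard to solve. Even for two neutral loci, no closed form is known for the probability of a general sample. When the population-scaled recombination parameter $\rho$ is large, however, the loci are nearly independent, and \citet{JS09,JS12} showed how to expand this probability in powers of $1/\rho$. \citet{JFS}, henceforth JFS, explained the first two terms by means of two simple processes. One is a coalescent, whose underlying coupling was extended to many loci by \citet{A23}. The other is a Gaussian diffusion, of the kind used by \citet{N75} for strong mutation and selection. The main result of JFS, their Theorem~3.1, derives this diffusion from a Moran model of size $N$ in which $\rho$ grows like $N^{1-\beta}$, with $0<\beta<1$.

The textbook central limit theorem for density dependent processes \citep[Theorem~11.2.3]{EK} does not apply directly to this model, because reproduction and recombination occur at rates of different orders. JFS proceed in two stages. They first obtain the infinitesimal moments of the allele frequencies and linkage disequilibria (LD) from the first four moments of the haplotype counts, omitting most of the algebra on account of its length. They then verify the hypotheses of \citet[Theorem~2.11]{KKP}, a result whose proof uses occupation measures and the martingale central limit theorem. \citet{FJ23} take the same route for strong selection. We know of no other proof for the Moran model with strong recombination.

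Our aim is to show that both stages can be avoided. The key idea is that LD is a covariance, and a covariance changes only to second order when it is computed about slightly wrong means. Recombination does not move the allele frequencies, so we may use their \emph{initial} values as the means at all times. The state of the population then becomes an average of fixed vectors, one for each haplotype, which we call \emph{scores}. Each event exchanges one score for another. The noise is therefore a fixed linear combination of centred Poisson processes, and its covariance is that of the score of a single random individual. The resulting proof needs no martingale theory, convergence of generators, tightness estimate or Gronwall inequality, and the law of large numbers comes out along the way.

The ingredients have a history. Proving limit theorems through time-changed Poisson processes is the method of \citet{K78}; see also \citet[Chapter~11]{EK}. Measuring associations about chosen reference values is standard in multilocus theory \citep{BT91,KJB}, and a related computation of the noise in LD appears in \citet[Appendix~D]{NS11}. For the law of large numbers see \citet{BH08}. The linearity of the limiting drift is already used in the heuristic discussion of JFS. Our contribution is to notice that freezing the reference values lets these pieces form a complete and short proof.

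Section~\ref{sec:notation} fixes notation and lists the classical facts we use. The limit theorem is proved in Sections~\ref{sec:moran} and~\ref{sec:limit}. Section~\ref{sec:sampling}, which is not needed for that proof, treats sampling distributions, and Section~\ref{sec:discussion} contains closing comments.

\section{Notation and previous results}
\label{sec:notation}
We write $[K]=\{1,\dots,K\}$, $\delta_{ik}$ for the Kronecker delta, $e_i$ for a unit column vector and a prime for transposition. There are $K$ alleles at locus A and $L$ at locus B. The letters $h=(i,j)$ and $g=(k,l)$ always denote haplotypes in $[K]\times[L]$.

A \emph{state} is a $K\times L$ matrix $p$ of haplotype frequencies. Its allele frequencies and LD are
\[
x_i=\sum_j p_{ij},\qquad y_j=\sum_i p_{ij},\qquad d=p-xy'.
\]
We regard $m=(x,y,d)$ as a column vector of length $K+L+KL$, made of three blocks, and let $\Pi$ be the projection $(x,y,d)\mapsto(0,0,d)$. Since $p=xy'+d$, either of $p$ and $m$ determines the other.

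The covariance in the theorem of JFS is the symmetric matrix $\bs(m)$ with blocks
\begin{equation}
\label{eq:s}
\begin{aligned}
{}[\bs_{XX}]_{ik}&=x_i(\delta_{ik}-x_k),\qquad [\bs_{YY}]_{jl}=y_j(\delta_{jl}-y_l),\qquad [\bs_{XY}]_{ij}=d_{ij},\\
[\bs_{XD}]_{i,kl}&=(\delta_{ik}-x_i)d_{kl}-x_kd_{il},\qquad
[\bs_{YD}]_{j,kl}=(\delta_{jl}-y_j)d_{kl}-y_ld_{kj},\\
[\bs_{DD}]_{ij,kl}&=x_iy_j(\delta_{ik}-x_k)(\delta_{jl}-y_l)+(\delta_{ik}-x_i)(\delta_{jl}-y_j)d_{kl}\\
&\quad-(\delta_{ik}-x_i)y_ld_{kj}-x_k(\delta_{jl}-y_j)d_{il}+x_ky_ld_{ij}-d_{ij}d_{kl}.
\end{aligned}
\end{equation}
(To get their arrangement of the last block, multiply out and use the deltas to identify indices, as in $\delta_{ik}d_{kj}=\delta_{ik}d_{ij}$.)

Convergence in distribution is written $\Rightarrow$. Paths on $[0,\infty)$ carry the Skorokhod topology, in which convergence to a continuous limit is the same as locally uniform convergence. We use three classical facts.
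\begin{enumerate}
\item[(F1)] \emph{Poisson construction} \citep[Theorem~6.4.1]{EK}. Consider a finite Markov chain with finitely many types of jump, type $\alpha$ having rate $\lambda_\alpha(p)$ in state $p$. The chain can be built from its initial state and unit Poisson processes $\cY_\alpha$, all independent, so that the number of jumps of type $\alpha$ by time $t$ is $\cY_\alpha(\int_0^t\lambda_\alpha(p(s))\dd s)$.
\item[(F2)] \emph{Donsker's theorem for a unit Poisson process} \citep[e.g.][Theorem~4.2]{PTW}. As $n\to\infty$, the process $z\mapsto n^{-1/2}[\cY(nz)-nz]$ converges in distribution to standard Brownian motion.
\item[(F3)] \emph{Skorokhod representation} \citep[Theorem~3.1.8]{EK}. Random elements of a separable metric space which converge in distribution have copies, on one probability space, which converge almost surely.
\end{enumerate}

\section{Diffusion model}

\subsection{Moran model and haplotype scores}
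\label{sec:moran}
In the Moran model of JFS there are $N$ individuals, and a haplotype $h$ is replaced by a haplotype $g$ at rate
\begin{equation}
\label{eq:rates}
\lambda_{hg}(p)=\frac{N^2}{2}p_hp_g+\frac{N\rho}{2}p_hx_ky_l
+\frac N2p_h\bigl(\theta_AP^A_{ik}\delta_{jl}+\theta_BP^B_{jl}\delta_{ik}\bigr).
\end{equation}
The three terms describe reproduction, recombination and mutation. The mutation rates $\theta_A,\theta_B$ and transition matrices $P^A,P^B$ are fixed, while $\rho=\rho_\beta N^{1-\beta}$ for fixed $\rho_\beta>0$ and $\beta\in(0,1)$. Put
\[
\gamma=\rho_\beta/2,\qquad \eps=N^{(\beta-1)/2},\qquad n=\eps^2N^2=N^{1+\beta}.
\]
We work on the timescale of recombination, on which the rates are $\eps^2\lambda_{hg}$. Note that $\eps^2\rho/2=\gamma$ and that the total rate is $O(n)$.

Let $p^N(t)$ be the state at time $t$ on this scale, with coordinates $M^N=(X^N,Y^N,D^N)$. The \emph{drift} of a function of the state is the sum, over all jumps, of the rate times the change in the function. Write $w^N(m)$ for the drift of $m$, and set
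\begin{equation}
\label{eq:RN}
R^N(t)=M^N(t)-M^N(0)-\int_0^tw^N(M^N(s))\dd s.
\end{equation}

Given probability vectors $\bar x$ and $\bar y$, called the \emph{centre}, define the score of a haplotype and the mean score of a state by
\[
\phi_{ij}=\bigl(e_i,\;e_j,\;(e_i-\bar x)(e_j-\bar y)'\bigr),\qquad F(p)=\sum_hp_h\phi_h.
\]
The third block of $F(p)$ is $p-x\bar y'-\bar xy'+\bar x\bar y'$, so that
\begin{equation}
\label{eq:key}
F(p)=m+\bigl(0,\;0,\;(x-\bar x)(y-\bar y)'\bigr).
\end{equation}
Replacing $h$ by $g$ changes $F$ by exactly $(\phi_g-\phi_h)/N$, whatever the state.

\begin{proposition}
\label{prop:scores}
\textup{(a)} The drift of $F$ and the drift $w^N(m)$ are both $-\gamma\Pi m+O(\eps^2)$, uniformly in the state and the centre.

\textup{(b)} If $p$ has allele frequencies $(x,y)=(\bar x,\bar y)$, then
\[
\frac12\sum_{h,g}p_hp_g(\phi_g-\phi_h)(\phi_g-\phi_h)'=\bs(m).
\]
\end{proposition}

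\begin{proof}
(a) The drift of $F$ is $\eps^2N^{-1}\sum_{h,g}\lambda_{hg}(\phi_g-\phi_h)$. Reproduction contributes zero, by symmetry in $h$ and $g$. Mutation contributes $O(\eps^2)$. Recombination contributes $\gamma[F(xy')-F(p)]$, which equals $-\gamma\Pi m$ by \eqref{eq:key}.

To find $w^N(m)$, take the centre to be $(x,y)$. By \eqref{eq:key}, $F$ and $m$ agree before a jump and differ by $O(N^{-2})$ after it. Their drifts therefore differ by $O(n/N^2)=O(\eps^2)$.

(b) The left side is the covariance matrix of $\phi_{IJ}$, where $(I,J)$ has law $p$. Put $\chi_i=\delta_{Ii}-x_i$ and $\eta_j=\delta_{Jj}-y_j$. Up to an additive constant $\phi_{IJ}$ is $(\chi,\eta,\chi\eta')$. Both $\chi$ and $\eta$ have mean zero, and $\E[\chi_i\eta_j]=d_{ij}$, which gives $\bs_{XY}$. Since $\delta_{Ii}\delta_{Ik}=\delta_{ik}\delta_{Ik}$, and likewise for $J$,
\begin{align*}
\chi_i\chi_k&=x_i(\delta_{ik}-x_k)+(\delta_{ik}-x_i)\chi_k-x_k\chi_i,\\
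\eta_j\eta_l&=y_j(\delta_{jl}-y_l)+(\delta_{jl}-y_j)\eta_l-y_l\eta_j.
\end{align*}
The means of these two lines are $\bs_{XX}$ and $\bs_{YY}$. Their means after multiplication by $\eta_l$ and $\chi_k$, respectively, are $\bs_{XD}$ and $\bs_{YD}$. The mean of their product, less $d_{ij}d_{kl}$, is $\bs_{DD}$, term by term as written in \eqref{eq:s}.
\end{proof}

\subsection{Gaussian limit of the fluctuations}
\label{sec:limit}
Fix a state $M(0)=(X(0),Y(0),D(0))$ and define
\[
M(t)=\bigl(X(0),\,Y(0),\,e^{-\gamma t}D(0)\bigr),\qquad U^N(t)=\eps^{-1}[M^N(t)-M(t)].
\]
The haplotype frequencies of $M(t)$ are $p(t)=e^{-\gamma t}p(0)+(1-e^{-\gamma t})X(0)Y(0)'$, and
\begin{equation}
\label{eq:M}
M(t)=M(0)-\gamma\int_0^t\Pi M(s)\dd s.
\end{equation}
Informally, each unit of time brings of order $n$ jumps of size $1/N$, and hence noise of order $\sqrt n/N=\eps$. The allele frequencies stay within this distance of their starting values, so the last term of \eqref{eq:key} is of order $\eps^2$ and $M^N$ may be replaced by a mean score. We now make this precise.

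\begin{theorem}[JFS, Theorem 3.1]
\label{thm:main}
If $U^N(0)\Rightarrow U(0)$ as $N\to\infty$, then $\sup_{s\le t}|M^N(s)-M(s)|\to0$ in probability for every $t$, and
\[
(\eps^{-1}R^N,\,U^N)\Rightarrow(R,\,U).
\]
Here $R$ is a continuous centred Gaussian process with independent increments, independent of $U(0)$, with
\begin{equation}
\label{eq:cov}
\E[R(t)R(t)']=\int_0^t\bs(M(s))\dd s,
\end{equation}
and $U$ is the solution of
\begin{equation}
\label{eq:U}
U(t)=U(0)-\gamma\int_0^t\Pi U(s)\dd s+R(t).
\end{equation}
One may take $R(t)=\int_0^t\sigma(M(s))\dd W(s)$, where $\sigma\sigma'=\bs$ and $W$ is a standard Brownian motion of dimension $KL-1$.
\end{theorem}

\begin{proof}
Throughout, the centre is $(\bar x,\bar y)=(X(0),Y(0))$.

\emph{(i) Construction.} For each $N$ take unit Poisson processes $\cY^N_{hg}$, independent of one another and of the initial state, and put $B^N_{hg}(z)=n^{-1/2}[\cY^N_{hg}(nz)-nz]$. By (F2) and (F3) we may suppose that, almost surely,
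\begin{equation}
\label{eq:as}
U^N(0)\to U(0)\qquad\text{and}\qquad B^N_{hg}\to B_{hg}\quad\text{locally uniformly},
\end{equation}
where the $B_{hg}$ are standard Brownian motions, independent of one another and of $U(0)$. Build the Moran model from these data by (F1). The number of replacements of $h$ by $g$ up to time $t$ is then
\begin{equation}
\label{eq:count}
nT^N_{hg}(t)+\sqrt n\,B^N_{hg}(T^N_{hg}(t)),\qquad\text{where}\quad
T^N_{hg}(t)=\int_0^tN^{-2}\lambda_{hg}(p^N(s))\dd s.
\end{equation}

Fix a bounded time interval and an outcome for which \eqref{eq:as} holds. All bounds and limits below are uniform on this interval, with constants that may depend on the outcome but not on $N$. By \eqref{eq:rates},
\begin{equation}
\label{eq:speed}
N^{-2}\lambda_{hg}(p)=\tfrac12p_hp_g+O(N^{-\beta}).
\end{equation}
Thus the clocks $T^N_{hg}$ are bounded, and \eqref{eq:as} gives
\[
S^N(t):=\sum_{h,g}(\phi_g-\phi_h)\,B^N_{hg}(T^N_{hg}(t))=O(1).
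\]

\emph{(ii) A linear equation.} Multiply the count \eqref{eq:count} by $(\phi_g-\phi_h)/N$ and sum over $h$ and $g$. The terms $nT^N_{hg}$ yield the integral of the drift of $F$, so by Proposition~\ref{prop:scores}(a),
\begin{equation}
\label{eq:F}
F(p^N(t))=F(p^N(0))-\gamma\int_0^t\Pi M^N(s)\dd s+\eps S^N(t)+O(\eps^2).
\end{equation}
The integral vanishes in the first two blocks. As $U^N(0)=O(1)$, these blocks show that $X^N-\bar x$ and $Y^N-\bar y$ are $O(\eps)$. Hence $F(p^N)=M^N+O(\eps^2)$ by \eqref{eq:key}, and \eqref{eq:F} remains true with $M^N$ in place of $F(p^N)$. Comparing it with \eqref{eq:RN}, using Proposition~\ref{prop:scores}(a) again, and then with \eqref{eq:M}, we obtain
\begin{align}
\eps^{-1}R^N(t)&=S^N(t)+O(\eps),\label{eq:RS}\\
U^N(t)&=U^N(0)-\gamma\int_0^t\Pi U^N(s)\dd s+S^N(t)+O(\eps).\notag
\end{align}
For bounded measurable $f$, the equation $u(t)=f(t)-\gamma\int_0^t\Pi u(s)\dd s$ has the unique solution
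\[
(\Gamma f)(t)=f(t)-\gamma\int_0^te^{-\gamma(t-s)}\Pi f(s)\dd s.
\]
The map $\Gamma$ is linear and $\sup|\Gamma f|\le2\sup|f|$. Consequently
\begin{equation}
\label{eq:US}
U^N=\Gamma\bigl(U^N(0)+S^N\bigr)+O(\eps).
\end{equation}

\emph{(iii) Passage to the limit.} By \eqref{eq:US}, $U^N=O(1)$. That is, $M^N-M=O(\eps)$, which proves the first assertion. It follows that $p^N\to p$, and so, by \eqref{eq:speed},
\[
T^N_{hg}(t)\to T_{hg}(t):=\frac12\int_0^tp_h(s)p_g(s)\dd s.
\]
By \eqref{eq:as} and the uniform continuity of $B_{hg}$ on bounded intervals,
\[
S^N(t)\to R(t):=\sum_{h,g}(\phi_g-\phi_h)\,B_{hg}(T_{hg}(t)).
\]
Now \eqref{eq:RS} and \eqref{eq:US} give $\eps^{-1}R^N\to R$ and $U^N\to U:=\Gamma(U(0)+R)$, the solution of \eqref{eq:U}. This holds almost surely on every bounded interval, and therefore in distribution.

\emph{(iv) The law of $R$.} The clocks $T_{hg}$ are continuous and deterministic, so $R$ is a continuous centred Gaussian process with independent increments, independent of $U(0)$. The allele frequencies of $p(s)$ equal the centre for every $s$, so Proposition~\ref{prop:scores}(b) gives \eqref{eq:cov}. Finally, the differences of the $KL$ scores lie in a subspace of dimension $KL-1$, which contains the range of each $\bs(M(s))$. Let the columns of $V$ be an orthonormal basis of this subspace, and put $\sigma=\bs^{1/2}V$. Then $\sigma\sigma'=\bs$, and so $\int_0^\cdot\sigma(M(s))\dd W(s)$ has the same law as $R$.
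\end{proof}

\begin{remark}
The equation for $U$ is displayed in JFS without the projection $\Pi$. This is a slip of notation, and \eqref{eq:U} is what is meant. Their limiting drift vanishes in the first two blocks, and their Section~3.3 treats the corresponding components of $U$ as undamped Brownian motions.
\end{remark}

\begin{remark}
The power law for $\rho$ plays no part. If $\rho\to\infty$ and $\rho/N\to0$, take $\eps=(2\gamma/\rho)^{1/2}$ and $n=\eps^2N^2$. The error in \eqref{eq:speed} becomes $O(\rho/N)$ and the proof is otherwise unchanged.
\end{remark}

\subsection{Sampling distributions}
\label{sec:sampling}
The sampling formulas of JFS (their Theorems~3.2 and~4.1) follow quickly from the form of $\bs$. Suppose that the mutation process at each locus has a unique stationary law. Each one-locus Wright--Fisher diffusion then converges in law, from any starting point, to its stationary distribution, $\pi_A$ or $\pi_B$. Indeed, in the dual coalescent a sample reaches a single ancestor in finite time, and the type of that ancestor forgets the initial state. Write $q^A(a)=\int x^a\,\pi_A(\mathrm dx)$, where $x^a=\prod_ix_i^{a_i}$, and define $q^B$ similarly.

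We compare two laws for $(X,Y,D)$. Let $\E$ refer to the stationary two-locus Wright--Fisher diffusion. In haplotype frequencies this has covariance $p_h(\delta_{hg}-p_g)$ and drift $G_A'p+pG_B-\rho d/2$, where $G_A=\theta_A(P^A-\mathrm{Id})/2$ and $G_B=\theta_B(P^B-\mathrm{Id})/2$. Let $\E_G$ refer to the Gaussian model of JFS, in which $(X,Y)\sim\pi_A\otimes\pi_B$ and, given $(X,Y)$, $D$ is centred normal with covariance $\bs_{DD}(X,Y,0)/\rho$.

Consider an ordered sample with allele counts $a$ observed only at A, allele counts $b$ observed only at B, and $c$ complete haplotypes $(i_u,j_u)$, $u\in[c]$. Its sampling probabilities $q$ and $q_G$ are the expectations, under $\E$ and $\E_G$, of
\begin{equation}
\label{eq:sample}
X^aY^b\prod_{u=1}^c\bigl(X_{i_u}Y_{j_u}+D_{i_uj_u}\bigr).
\end{equation}
By the usual duality, $q$ is also the sampling probability under the coalescent with recombination \citep{EG90}.

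Put $\hat a=a+\sum_ue_{i_u}$ and $\hat b=b+\sum_ue_{j_u}$. For a set $\xi$ of disjoint pairs from $[c]$, define
\[
Q^A(\xi)=\sum_{\zeta}(-1)^{|\xi\setminus\zeta|}\,q^A\Bigl(\hat a-\sum_{\{u,v\}\in\zeta}e_{i_u}\Bigr),
\]
where $\zeta$ runs over the subsets of $\xi$ in which every pair has $i_u=i_v$. Define $Q^B(\xi)$ in the same way.

\begin{theorem}
\label{thm:sampling}
The Gaussian sampling probability is
\begin{equation}
\label{eq:qG}
q_G=\sum_\xi\rho^{-|\xi|}Q^A(\xi)Q^B(\xi),
\end{equation}
and $\E f=\E_Gf+O(\rho^{-2})$ as $\rho\to\infty$ for every polynomial $f$ in $(X,Y,D)$. In particular, both $q$ and $q_G$ equal $q_0+q_1/\rho+O(\rho^{-2})$, where $q_0=q^A(\hat a)q^B(\hat b)$ and
\[
q_1=\sum_{u<v}\bigl[\delta_{i_ui_v}q^A(\hat a-e_{i_u})-q^A(\hat a)\bigr]
\bigl[\delta_{j_uj_v}q^B(\hat b-e_{j_u})-q^B(\hat b)\bigr].
\]
\end{theorem}

\begin{proof}
The mean of a product of centred jointly normal variables is the sum, over pairings, of the products of covariances \citep{I18}. Given $(X,Y)$, the Gaussian mean of the product over $u$ in \eqref{eq:sample} is therefore a sum over $\xi$. An unpaired index $u$ contributes the factor $X_{i_u}Y_{j_u}$, and a pair $\{u,v\}$ contributes
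\[
\rho^{-1}(\delta_{i_ui_v}X_{i_u}-X_{i_u}X_{i_v})(\delta_{j_uj_v}Y_{j_u}-Y_{j_u}Y_{j_v}).
\]
Expanding and using the independence of $X$ and $Y$ gives \eqref{eq:qG}. The terms with $|\xi|\le1$ sum to $q_0+q_1/\rho$.

Next we write the Wright--Fisher generator $\cL$ in the coordinates $m$. With the centre at the current allele frequencies, \eqref{eq:key} shows that $m$ and $F$ have the same first derivatives along the simplex. The covariance of $m$ is thus $\bs(m)$, by Proposition~\ref{prop:scores}(b). The drifts of $x$ and $y$ are $G_A'x$ and $G_B'y$. By the product rule and $\bs_{XY}=d$, the drift of $d=p-xy'$ is $G_A'd+dG_B-d-\rho d/2$. Hence
\[
\cL=\cL_0-\frac\rho2\sum_hd_h\frac{\partial}{\partial d_h},
\]
where $\cL_0$ has polynomial coefficients that do not involve $\rho$.

Let $f$ be a monomial of degree $\kappa\ge1$ in $d$. Stationarity gives $\E\cL f=0$, so $\E f=2(\kappa\rho)^{-1}\E\cL_0f=O(\rho^{-1})$. Applying this bound to those monomials of $\cL_0f$ that involve $d$, we find
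\[
\E f=\frac{2}{\kappa\rho}\,\E[(\cL_0f)(X,Y,0)]+O(\rho^{-2}).
\]
At $d=0$ the blocks $\bs_{XD}$ and $\bs_{YD}$ and the drift of $d$ all vanish, so only second derivatives in $d$ contribute. Thus $\E f=O(\rho^{-2})$ unless $\kappa=2$, while for $f=\psi(x,y)d_hd_g$,
\[
\E f=\rho^{-1}\E\bigl[\psi(X,Y)\,[\bs_{DD}(X,Y,0)]_{h,g}\bigr]+O(\rho^{-2}).
\]
The same statements hold for $\E_G$ by its definition. It remains to compare the two expectations for a polynomial $f(x,y)$.

Let $\cL_\infty$ be the generator of two independent one-locus diffusions. It acts on the finite-dimensional space of polynomial functions, on the product of the two simplices, of degree at most that of $f$. By convergence to $\pi_A\otimes\pi_B$, its kernel consists of the constants. Its range therefore has codimension one, and so consists of all the functions in this space with mean zero under $\pi_A\otimes\pi_B$. Choose a polynomial $\psi$ with $\cL_\infty\psi=f-\E_Gf$. Then
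\[
0=\E\cL\psi=\E f-\E_Gf+\sum_{i,j}\E\Bigl[D_{ij}\frac{\partial^2\psi}{\partial x_i\partial y_j}(X,Y)\Bigr],
\]
and the last sum is $O(\rho^{-2})$ by the case $\kappa=1$.
\end{proof}

\begin{remark}
Grouping the terms of \eqref{eq:qG} by the multiplicities of the paired haplotypes gives the formula of JFS, who also use Isserlis' theorem. Multiplying out $q_1$ gives the four-term formula of \citet{JS09}. Sorting the stationary equations by their degree in $d$ is the idea of \citet{JS12}; the version above bounds the remainder directly, without first positing an expansion.
\end{remark}

\section{Discussion}
\label{sec:discussion}
The proof of Theorem~\ref{thm:main} rests on three properties of the model. Reproduction is symmetric between the individual that dies and the one that is copied, so it adds noise to a mean score but no drift. Recombination conserves allele frequencies on average, so one set of scores serves for all time. Recombination also acts linearly on LD, so the equation for the fluctuations can be solved before taking any limit. The scores explain the entries of \eqref{eq:s} as well: they are the covariances of $(\chi,\eta,\chi\eta')$ for one sampled haplotype.

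The same properties mark the limits of the argument. If mutation or selection were as strong as recombination, the allele frequencies would move on the timescale of interest and the centre would have to move with them. We have also worked only forwards in time. Theorem~\ref{thm:sampling} recovers the sampling formula that JFS obtain by coupling, but its genealogical interpretation, and their loose-linkage coalescent, still come from that coupling.

\end{document}
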